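\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Teich}{\mathcal{T}}
\newcommand{\Tbar}{\overline{\mathcal{T}}}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A quantitative criterion of convergence]{A quantitative criterion of convergence in the augmented Teichm\"uller space}
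\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, at small scales, the squared Weil--Petersson distance between two possibly nodal surfaces is comparable to the least cost of a partially defined map between them, the cost being the integrated distortion plus the area and the perimeter of the discarded set. The constants depend neither on the surfaces nor on the genus. We also determine which integral means of the dilatation detect convergence.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed oriented surface of genus at least $2$. In this note we estimate the Weil--Petersson distance $d$ on the augmented Teichm\"uller space $\Tbar(S)$, from above and from below, by the distortion of maps defined away from the nodes (Theorem~\ref{thm:main}).

The starting point is a criterion of Mondello \cite[Theorem 6.1]{mondello}. It says that $X_n\to X$ in $\Tbar(S)$ exactly when the smooth locus $X_{sm}$ can be mapped into $X_n$, respecting the markings, with dilatation tending to $1$ uniformly on compact sets. One may equally ask that the pulled-back hyperbolic metrics converge on compact sets.

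Given $X,Y\in\Tbar(S)$, consider a compact subsurface $F\subset X_{sm}$ and a quasiconformal embedding $h$ of $F$ in $Y_{sm}$ that respects the markings. If $K_h$ is the pointwise dilatation, we call
\begin{equation}\label{eq:def}
\Def(F,h)=\int_F\frac{(K_h-1)^2}{4K_h}\,dA+\len(\pa F)+\Area(X\sm F)
\end{equation}
the \emph{defect} of $(F,h)$, everything being measured in the hyperbolic metric of $X$. Let $\delta(X,Y)$ be the infimum of the defects. We prove that
\begin{equation}\label{eq:main}
C^{-1}\min\{d(X,Y)^2,1\}\leq\min\{\delta(X,Y),1\}\leq C\min\{d(X,Y)^2,1\}
\end{equation}
for an absolute constant $C$. This strengthens Mondello's criterion in three ways.
\begin{itemize}
\item[(i)] It gives the rate of convergence in both directions. The estimate is uniform on all of $\Tbar(S)$, across the strata, and does not depend on the genus or on the number of nodes.
\item[(ii)] The dilatation only has to be small in the mean. For instance, it suffices that $\int_F(K_{h_n}-1)\,dA\to0$ for each compact $F$, and linear growth of the integrand is the exact threshold (Corollary~\ref{cor:mean}).
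\item[(iii)] The discarded set need not be a neighbourhood of the nodes. It may have any shape and any number of components, as long as its area and perimeter are small.
\end{itemize}

The main point is to bound $d$ by the defect. As $\sup K_h$ is not controlled, the quasiconformal modifications of \cite{mondello} are not available. We modify the inverse of $h$ instead, giving up injectivity, and then apply the following global inequality (see Section~\ref{sec:energy}).

\begin{theorem*}
Let $h:X\to Y$ be a quasiconformal homeomorphism of closed marked hyperbolic surfaces that respects the markings. Then
\[
d(X,Y)^2\leq\int_X\frac{(K_h-1)^2}{4K_h}\,dA ,
\]
and no factor smaller than $1$ can be put in front of the integral.
\end{theorem*}

Section~\ref{sec:collar} collects the estimates on collars, and the modifications are carried out in Section~\ref{sec:modifications}. In Section~\ref{sec:horizontal} we build maps of small defect from short Weil--Petersson paths. Nodal surfaces enter in Section~\ref{sec:augmented}, and the criterion is stated in full and proved in Section~\ref{sec:criterion}.

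Other descriptions of the topology of $\Tbar(S)$, qualitative like Mondello's, are given by Hubbard and Koch \cite{hk} and by Bainbridge, Chen, Gendron, Grushevsky and M\"oller \cite{bcggm}. The closest quantitative result that we know is due to Rupflin and Topping \cite{rt}. They show that, along a horizontal path of length $L$, the metric changes by $O(L/\sqrt{\mathrm{inj}})$ wherever $\mathrm{inj}\gg L^2$, with constants depending on the genus. The underlying pointwise bounds were obtained with uniform constants by Bridgeman and Wu \cite{bw} and by Wu \cite{wu}. Section~\ref{sec:horizontal} follows the method of \cite{rt}; what we add there is a localization that lets us sum over the collars.

In the other direction, Linch \cite{linch} bounds $d$ by $\sqrt{\Area}$ times the Teichm\"uller distance, and Wolpert \cite{wolpert08} bounds the distance to a stratum by $(2\pi\sum\ell_k)^{1/2}$. The infinitesimal form of the theorem above is the identification of the Weil--Petersson metric with the Hessian of the energy \cite{tromba,wolf}. On the disc, the same energy has recently been studied in connection with Weil--Petersson circle homeomorphisms \cite{dmm,my}. We are not aware of an earlier statement of the global inequality or of \eqref{eq:main}.

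\section{An energy inequality}\label{sec:energy}

\begin{notation}
A constant is \emph{absolute} if it depends on nothing, not even on $S$. We write $A\lesssim B$ if $A\leq CB$ for an absolute $C$. Hyperbolic metrics have curvature $-1$. A map between points of the Teichm\"uller space $\Teich(S)$ is \emph{compatible} if it is homotopic to the change of marking. Until Section~\ref{sec:augmented}, all surfaces are in $\Teich(S)$.

The Weil--Petersson norm of a harmonic Beltrami differential $\nu$ is given by $\|\nu\|^2=\int|\nu|^2dA$. Since the harmonic representative is an orthogonal projection, the tangent vector defined by any bounded Beltrami differential has norm at most the $L^2$ norm of that differential.
\end{notation}

Let $u:Y\to X$ be continuous and of class $W^{1,2}$ near a Borel set $G\subset Y$. If $z=x+iy$ is a holomorphic coordinate on $Y$ and $\tau^2|dw|^2$ is the metric of $X$, put
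\[
E(u;G)=\int_G\tau(u)^2\big(|u_z|^2+|u_{\bar z}|^2\big)\,dx\,dy,\qquad
E''(u;G)=\int_G\tau(u)^2|u_{\bar z}|^2\,dx\,dy .
\]
We omit $G$ when $G=Y$. For maps of degree one, $E(u)=\Area(X)+2E''(u)$.

Set $\Theta(K)=(K-1)^2/4K$. If a homeomorphism $h:X\to Y$ is quasiconformal near $G\subset X$, with Beltrami coefficient $\mu$, then $\Theta(K_h)=|\mu|^2/(1-|\mu|^2)$. A change of variables gives
\begin{equation}\label{eq:inverse}
E''(h^{-1};h(G))=\int_G\Theta(K_h)\,dA,\qquad
E(h^{-1};h(G))=\int_G\big(1+2\Theta(K_h)\big)\,dA .
\end{equation}

We need the following classical facts.

\begin{lemma}[\cite{es,sampson,sy}, {\cite[Chapter 3]{tromba}}, \cite{wolf}]\label{lemma:harmonic}
Fix $X\in\Teich(S)$. For every $Y\in\Teich(S)$, with metric $\sigma^2|dz|^2$, there is a unique compatible harmonic map $w=w_Y:Y\to X$.
\begin{itemize}
\item[(a)] It is an orientation-preserving diffeomorphism, and it minimizes $E$ among compatible continuous $W^{1,2}$ maps.
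\item[(b)] The differential $\Phi\,dz^2=\tau(w)^2w_z\ol{w_{\bar z}}\,dz^2$ is holomorphic. The functions $\mathcal H=\tau(w)^2|w_z|^2/\sigma^2>0$ and $\mathcal L=\tau(w)^2|w_{\bar z}|^2/\sigma^2$ satisfy $\Delta\log\mathcal H=2\mathcal H-2\mathcal L-2$.
\item[(c)] The function $Y\mapsto E(w_Y)$ is continuous and proper on $\Teich(S)$.
\end{itemize}
\end{lemma}

Evaluating (b) at a minimum of $\mathcal H$ gives the well-known bound $\mathcal H\geq1$.

\begin{theorem}\label{thm:energy}
Every compatible continuous $W^{1,2}$ map $u:Y\to X$ satisfies
\[
d(X,Y)^2\leq E''(u).
\]
\end{theorem}

The inequality of the introduction is the case $u=h^{-1}$, by \eqref{eq:inverse}. If $h$ has Beltrami coefficient $t\nu$ with $\nu$ harmonic, both of its sides are $t^2\|\nu\|^2+o(t^2)$, so the constant is optimal.

\begin{proof}
Let $D(Y')=E''(w_{Y'})$. By Lemma~\ref{lemma:harmonic}(a) it is enough to show that $d(X,Y)^2\leq D(Y)$. We prove that $\sqrt D$ has slope at least $1$ away from $X$, and deduce the distance bound in the manner of \L ojasiewicz and Ekeland.

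Fix $0<q<1$. By Lemma~\ref{lemma:harmonic}(c), the function $f=\sqrt D+q\,d(Y,\cdot)$ attains its minimum at some $Y_0\in\Teich(S)$. Suppose that $D(Y_0)>0$. Let $w=w_{Y_0}$, and consider the harmonic Beltrami differential $\nu=\ol\Phi/\sigma^2$ on $Y_0$. Then
\[
\|\nu\|^2=\int_{Y_0}\mathcal H\mathcal L\,dA\geq\int_{Y_0}\mathcal L\,dA=D(Y_0).
\]
Let $Y_t$ be the surface with Beltrami coefficient $t\nu$. Using $w$ as a competitor on $Y_t$, we get
\[
D(Y_t)\leq\int\tau(w)^2\,\frac{|w_{\bar z}-t\nu w_z|^2}{1-t^2|\nu|^2}\,dx\,dy
=D(Y_0)-2t\|\nu\|^2+O(t^2).
\]
Also $d(Y_0,Y_t)\leq t\|\nu\|+o(t)$ for $t>0$. Hence
\[
f(Y_t)-f(Y_0)\leq t\|\nu\|\Big(q-\frac{\|\nu\|}{\sqrt{D(Y_0)}}\Big)+o(t),
\]
which is negative for small $t>0$. This is a contradiction. So $D(Y_0)=0$, the map $w_{Y_0}$ is conformal, and $Y_0=X$. Now $q\,d(X,Y)=f(X)\leq f(Y)=\sqrt{D(Y)}$, and we let $q\to1$.
\end{proof}

\section{Collars}\label{sec:collar}

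Let $\gamma_1,\dots,\gamma_N$ be the simple closed geodesics of $X$ of length $\ell_k<1$. By the collar lemma \cite[Theorems 4.1.1 and 4.1.6]{buser}, $N\leq\frac32|\chi(S)|$, and the $\gamma_k$ have disjoint closed neighbourhoods
\[
Z_k=\{w=\theta+is\in\C/\Z\ :\ |s|\leq s_k\}
\]
with metric $\rho^2|dw|^2$. Here
\[
\rho=\frac{\ell_k}{\cos(\ell_ks)}=\ell_k\cosh\dist(\cdot,\gamma_k),
\]
and $s_k$ is determined by $\rho=1$ on $\pa Z_k$. We extend $\rho$ by $1$ to the rest of $X$. For $\ell_k<a\leq1$ we put $Z_k(a)=Z_k\cap\{\rho\leq a\}$. Finally, let $\iota(x)=\iota_X(x)$ be the minimum of $1$ and the length of the shortest noncontractible loop through $x$.

\begin{lemma}\label{lemma:collar}
\begin{itemize}
\item[(a)] The function $\log\rho$ is $1$-Lipschitz on $X$, and $\rho/2\leq\iota\leq\rho$.
\item[(b)] The annulus $Z_k(a)$ has area at most $2a$ and boundary length $2a$.
\item[(c)] If $2\ell_k\leq a<b\leq1$, each component of $Z_k\cap\{a\leq\rho\leq b\}$ has Euclidean height between $1/a-1/b$ and $2(1/a-1/b)$.
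\end{itemize}
\end{lemma}

\begin{proof}
If $\iota(x)<1$, then $\sinh(\iota(x)/2)=\sinh(\ell_k/2)\cosh\dist(x,\gamma_k)$ for some $k$, by \cite[Theorem 4.1.6]{buser}. Thus $\rho(x)\leq2\sinh(\iota(x)/2)\leq2\iota(x)$. The other assertions follow from the formulas for $\rho$. For (c), note that $|\pa_s(1/\rho)|=(1-\ell_k^2/\rho^2)^{1/2}$.
\end{proof}

The next estimate is taken from \cite[Section 2]{rt}; see also \cite{bw}. We recall the proof to make clear that the constant is absolute.

\begin{lemma}\label{lemma:pointwise}
A harmonic Beltrami differential $\nu$ on $X$ satisfies
\[
|\nu(x)|\lesssim\iota(x)^{-1/2}\,\|\nu\|_{L^2(B(x,1))}.
\]
\end{lemma}

\begin{proof}
By the mean value inequality, $|\nu(x)|^2\lesssim\int|\nu|^2dA$, where the integral is over a ball of radius $1/8$ about a lift of $x$ to the universal cover. The multiplicity with which this ball projects to $X$ is at most the number of homotopy classes of loops at $x$ of length less than $1/4$. If $\iota(x)\geq1/4$, this number is $1$. Otherwise $\rho(x)<1/2$, and such loops stay in a collar. A loop that winds $n$ times has length at least $|n|e^{-1/8}\rho(x)$, so the number is $\lesssim1/\iota(x)$.
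\end{proof}

We will have to replace collars by other cylinders. Let $I\subset\{1,\dots,N\}$ and $z=(z_k)_{k\in I}$, with $\im z_k>0$. The affine map
\[
\theta+is\longmapsto\theta+z_k\,\frac{s+s_k}{2s_k}
\]
takes $Z_k$ onto $\{0\leq\im\zeta\leq\im z_k\}\subset\C/\Z$, and is a translation on each boundary circle. Remove the interior of $Z_k$, for each $k\in I$, and glue in this cylinder by these translations. We obtain a Riemann surface $X(z)$, which we mark using the affine maps and the identity elsewhere. Adding an integer to $z_k$ only changes the marking by a power of a Dehn twist. The surface $X$ itself corresponds to $z_k=2is_k$.

The following is a variant of Wolpert's bound on the distance to a stratum.

\begin{lemma}\label{lemma:plumbing}
We have $\displaystyle d(X(z),X(z'))^2\lesssim\sum_{k\in I}\Big(\frac1{\im z_k}+\frac1{\im z'_k}\Big)$.
\end{lemma}

\begin{proof}
A variation $\dot z$ can be realized by deforming affinely only the middle half of each cylinder. The resulting Beltrami differential has absolute value $|\dot z_k|/\im z_k$ there. By the Schwarz lemma, the hyperbolic density of $X(z)$ on this middle half is at most $\sqrt2\pi/\im z_k$, so its area is at most $\pi^2/\im z_k$. Hence
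\[
\|\dot z\|^2\leq\pi^2\sum_k\frac{|\dot z_k|^2}{(\im z_k)^3}.
\]
So the path $z_k(t)=\re z_k+ie^t\im z_k$, $t\geq0$, has length at most $2\pi(\sum_k1/\im z_k)^{1/2}$, and likewise for $z'$. The straight segment from $z(t)$ to $z'(t)$ has length $O(e^{-t/2})$. Let $t\to\infty$.
\end{proof}

We normalize moduli so that the \emph{straight} cylinder $\{y_1\leq\im\zeta\leq y_2\}\subset\C/\Z$ has modulus $y_2-y_1$. The last fact that we need is a standard consequence of Teichm\"uller's module theorem.

\begin{lemma}[{\cite[Chapter II]{lv}}; see also {\cite[Theorem 2.1]{mcmullen}}]\label{lemma:round}
There is an absolute $M_0$ such that every essential annulus in $\C/\Z$ of finite modulus $M>M_0$ contains a straight cylinder of height $M-M_0$.
\end{lemma}

\section{Modifications of finite energy}\label{sec:modifications}

By a \emph{subsurface} we mean a compact subsurface, possibly empty or disconnected, bounded by finitely many disjoint rectifiable Jordan curves. For $X,Y\in\Teich(S)$, a pair $(F,h)$ is \emph{admissible} if $F\subset X$ is a subsurface and $h:X\to Y$ is a compatible homeomorphism which is quasiconformal near $F$.

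\begin{proposition}\label{prop:upper}
There is an absolute $\e_1>0$ such that $d(X,Y)^2\lesssim\Def(F,h)$ for all $X,Y\in\Teich(S)$ and all admissible pairs with $\Def(F,h)\leq\e_1$.
\end{proposition}

We make two modifications. The first collapses the small holes of $F$ to points. It combines Lipschitz truncation, as in \cite{af}, with the merging of balls, as in \cite{sandier}.

\begin{lemma}\label{lemma:collapse}
There is an absolute $\e_0>0$ with the following property. Let $F\subset X$ be a subsurface with $\e:=\len(\pa F)+\Area(X\sm F)\leq\e_0$. Then there exist
\begin{itemize}
\item a set $I\subset\{1,\dots,N\}$ and numbers $a_k\in[2\ell_k,1/4]$, $k\in I$, with $\sum a_k\lesssim\e$,
\item a finite union $B$ of disjoint closed hyperbolic discs of diameter at most $12\e$, with $\Area(B)\lesssim\e$,
\item a map $P:X\to X$ with Lipschitz constant $\lesssim1$, which maps each of these discs to itself and is the identity outside $B$,
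\end{itemize}
such that, if $W=X\sm\bigcup_{k\in I}Z_k(a_k)$, then $W\sm B\subset F$ and $P$ is locally constant on $W\sm F$.
\end{lemma}

\begin{proof}
Call $x\in X$ \emph{heavy} if $\len(\pa F\cap\ol B(x,r))\geq r/2$ for some $r>0$. Such an $r$ is at most $2\e$. Points of $\pa F$ are heavy. A limit of heavy points is heavy as well: along a subsequence the radii either have a positive limit, which works for the limit point, or tend to zero, and then the limit point is on $\pa F$.

By compactness, finitely many of the open balls $B(x,r)$ cover the heavy points. Going through them by decreasing radius, select a subfamily with disjoint closed balls whose triples still cover. The radii of the triples add up to at most $6\e$. If two closed balls of radii $r,r'$ meet, replace them by a ball of radius $r+r'$, centred on a shortest path between the centres, that contains both. After finitely many steps we have disjoint closed balls $B_j=\ol B(x_j,r_j)$ such that $\sum r_j\leq6\e$ and the open balls $B(x_j,r_j)$ cover all heavy points.

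Say that $B_j$ \emph{wraps} if $r_j\geq\rho(x_j)/20$. In that case $\rho(x_j)\leq120\e$, so $x_j$ lies in some $Z_k$, and $B_j\subset Z_k(40r_j)$ by Lemma~\ref{lemma:collar}(a). Let $I$ be the set of the indices $k$ so obtained, and let $a_k$ be $40$ times the largest radius of a wrapping ball centred in $Z_k$. Then $a_k\geq2\ell_k$ and $\sum a_k\leq240\e$. If $B_j$ does not wrap, then $r_j<\iota(x_j)/10$, so $B_j$ is isometric to a disc in the hyperbolic plane. Let $B$ be the union of those $B_j$ that meet $W$. None of them wraps, and $\Area(B)\lesssim\sum r_j^2\lesssim\e$.

Each component of $W$ contains a point where $\rho=1$, and therefore an embedded disc of radius $1/4$. For small $\e_0$ it thus contains a point of $F\sm B$. Given $x\in W$ outside the interior of $B$, join $x$ to such a point by a path in $W$, and divert the path along $\pa B_j$ whenever it enters a disc $B_j$. The new path misses all the open balls, so it misses $\pa F$. Hence $x\in F$. In particular $W\sm B\subset F$. Moreover, the boundary of each disc of $B$ meets $W$ and misses $\pa F$, so it lies in $F$.

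It remains to define $P$ on a disc $B_j$ of $B$. The components of $\pa F$ inside $B_j$ bound closed Jordan domains; let $O_j$ be their union. The set $B_j\sm O_j$ is connected, misses $\pa F$ and contains $\pa B_j$. So it lies in $F$. For $x,y\in B_j$, let $\dist'(x,y)$ be the infimum, over paths from $x$ to $y$ in $B_j$, of the length travelled outside $O_j$. This pseudo-distance is at most $\dist$ and vanishes on each component of $O_j$. We claim that
\begin{equation}\label{eq:pseudo}
\dist(x,y)\leq2\dist'(x,y)\qquad\text{for }x,y\in\pa B_j.
\end{equation}
Let $r=\dist(x,y)>0$ and $f=\dist(x,\cdot)$. As $f$ has no local extrema in the interior of $B_j$, we have $f(O_j)=f(\pa O_j)$. Hence $f(O_j)\cap[0,r]\subset f(\pa F\cap\ol B(x,r))$. This set has measure less than $r/2$, because $f$ is $1$-Lipschitz and $x$ is not heavy. On a path from $x$ to $y$, the remaining values in $[0,r]$ are taken outside $O_j$. This proves \eqref{eq:pseudo}.

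Identify $B_j$ with a Euclidean disc by a $2$-bi-Lipschitz map. By \eqref{eq:pseudo}, the two coordinate functions are $4$-Lipschitz on $\pa B_j$ with respect to $\dist'$. Extend each such function $p$ to $B_j$ by McShane's formula $\inf_{y\in\pa B_j}\big(p(y)+4\dist'(\cdot,y)\big)$, and compose the resulting map with the nearest point projection onto the disc. This gives $P:B_j\to B_j$ with Lipschitz constant $\lesssim1$, equal to the identity on $\pa B_j$ and constant on each component of $O_j$. The open set $W\sm F$ lies in $\bigcup O_j$, so $P$ is locally constant on it.
\end{proof}

The second modification takes care of the annuli $Z_k(a_k)$, on which nothing is known about $h$. It changes the target as well as the map.

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Write $D=\Def(F,h)$, apply Lemma~\ref{lemma:collapse}, and let $u=P\circ h^{-1}:Y\to X$. This map is continuous and compatible. It is of class $W^{1,2}$ near $h(F)$ and locally constant on $h(W\sm F)$, so it is of class $W^{1,2}_{loc}$ on $h(W)$. Consider the measure
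\[
m=\big(\Theta(K_h)\mathbf 1_F+\mathbf 1_B\big)\,dA
\]
on $X$. Its total mass is $\lesssim D$. For every Borel set $G\subset W$ we have
\begin{equation}\label{eq:measure}
E''(u;h(G))\lesssim m(G),\qquad E(u;h(G))\lesssim\Area(G)+m(G).
\end{equation}
Indeed, $G\sm F$ contributes nothing. On $h(G\sm B)$ we have $u=h^{-1}$, and \eqref{eq:inverse} applies. On $h(G\cap B\cap F)$ we bound both energies of $u$ by a multiple of the full energy of $h^{-1}$, and use \eqref{eq:inverse} again.

For $k\in I$, put
\[
\alpha_k=a_k+m(Z_k),\qquad b_k=\Lambda\alpha_k ,
\]
where the absolute constant $\Lambda\geq16$ is fixed in Step 1. Then $\sum b_k\lesssim D$. Choosing $\e_1$ after $\Lambda$, we may assume that $\e$ and all the $b_k$ are smaller than any given absolute constant. In Steps 1--3 we work in one collar and drop the index $k$, except in $s_k$.

\smallskip
\emph{Step 1: straight cylinders in $Y$.}
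For $\alpha\leq t\leq b$, let $T^\pm(t)\subset W$ be the component of $Z\cap\{t<\rho<2t\}$ on which $\pm s>0$. By \eqref{eq:measure} and Lemma~\ref{lemma:collar}(b),
\begin{equation}\label{eq:T}
E\big(u;h(T^\pm(t))\big)\lesssim t .
\end{equation}
As $P$ moves points by at most $12\e$, the function $\log\rho\circ u$ is at most $\log t+12\e$ on one boundary component of $h(T^\pm(t))$, and at least $\log(2t)-12\e$ on the other. If $M$ is the modulus of this annulus, the Dirichlet integral of the function is thus at least $1/(4M)$. It is also $\lesssim t$, by \eqref{eq:T} and Lemma~\ref{lemma:collar}(a). So $M\geq c/t$, where $c>0$ is absolute and independent of $\Lambda$.

Identify the interior of $h(Z)$ conformally with an open straight cylinder in $\C/\Z$, with coordinate $\zeta$, so that the end $s>0$ is on top. By Lemma~\ref{lemma:round}, $h(T^\pm(t))$ contains a straight cylinder of height $c/(2t)\geq1$. Choose straight cylinders
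\[
R^\pm=\{|\im\zeta-y^\pm|\leq1/2\}\subset h(T^\pm(b)).
\]
The set $h(Z(b))$ lies between $R^-$ and $R^+$ and contains $h(T^+(\alpha))$. Hence $y^+-y^-\geq c/(2\alpha)=c\Lambda/(2b)$. We fix $\Lambda>64/c$, so that
\begin{equation}\label{eq:gap}
y^+-y^->32/b .
\end{equation}

\smallskip
\emph{Step 2: interpolation.}
We have $u(R^\pm)\subset Z\cap\{b/2\leq\rho\leq4b,\ \pm s>0\}$. In the coordinates $\zeta$ and $w$, the map $u|_{R^\pm}$ preserves the generator of $\pi_1(\C/\Z)$. So $u-\zeta$ lifts to a function $R^\pm\to\C$; let $c^\pm$ be its mean. Then $y^\pm+\im c^\pm$ is the mean of $\im u$ over $R^\pm$, whence
\begin{equation}\label{eq:mean}
\text{the circle }\{s=y^\pm+\im c^\pm\}\text{ lies in }Z\cap\{b/2\leq\rho\leq4b,\ \pm s>0\}.
\end{equation}
Let $\beta^\pm=\frac12\pm(\im\zeta-y^\pm)$, and define on $R^\pm$
\[
v=\zeta+c^\pm+\beta^\pm\,(u-\zeta-c^\pm).
\]
Thus $v=u$ on the outer boundary circle of $R^\pm$, and $v=\zeta+c^\pm$ on the inner one. The height $\im v$ is a convex combination of $\im u$ and of a number within $1/2$ of $y^\pm+\im c^\pm$. By \eqref{eq:mean} and Lemma~\ref{lemma:collar}(c),
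\[
v(R^\pm)\subset Z\cap\{b/4\leq\rho\leq8b,\ \pm s>0\}.
\]
In the Euclidean metrics, the Poincar\'e inequality on a cylinder of height $1$ and \eqref{eq:T} give
\[
\int_{R^\pm}|\nabla v|^2\lesssim1+\int_{R^\pm}|\nabla u|^2\lesssim1+b^{-2}E(u;R^\pm)\lesssim1/b .
\]
As $\rho\leq8b$ on the image of $v$, it follows that
\begin{equation}\label{eq:v}
E(v;R^\pm)\lesssim b .
\end{equation}

\smallskip
\emph{Step 3: the new target.}
Replace $Z$ by the cylinder
\[
Z'=\{-s_k-\im c^-\leq\im\zeta\leq s_k-\im c^+\},
\]
attached by $w=\zeta+c^+$ at the top and by $w=\zeta+c^-$ at the bottom. By \eqref{eq:mean}, $Z'$ contains $\{y^-\leq\im\zeta\leq y^+\}$.

Let $V^\pm=Z\cap\{\rho>b/8,\ \pm s>0\}$. By \eqref{eq:mean} and Lemma~\ref{lemma:collar}(c), the translation $w\mapsto w-c^+$ takes $V^+$ into $\{\im\zeta\geq y^+-16/b\}$. Similarly, $w\mapsto w-c^-$ takes $V^-$ into $\{\im\zeta\leq y^-+16/b\}$. By \eqref{eq:gap}, the images are disjoint cylinders at the two ends of $Z'$. In particular, both $Z$ and $Z'$ have height at least $8/b-1\geq1/b$.

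\smallskip
\emph{Step 4: conclusion.}
Doing this for all $k\in I$, we obtain a Riemann surface $X'$. The translations of Step 3 and the identity fit together to a holomorphic embedding
\[
J:X\sm\bigcup_{k\in I}Z_k(b_k/8)\longrightarrow X'.
\]
A point $x$ outside the interiors of the $Z_k(b_k/4)$ has distance at least $\log2$ from the removed annuli. The Schwarz lemma, applied to a disc of radius $\log2$ in the universal cover of $X$, gives $|dJ(x)|\leq\coth(\frac12\log2)=3$ for the hyperbolic metrics.

Define $u':Y\to X'$ as follows. Between $R_k^-$ and $R_k^+$ it is the holomorphic map $\zeta\mapsto\zeta\in Z'_k$. On $R_k^\pm$ it is $J\circ v$. On the rest of $Y$, which $u$ maps to the complement of $\bigcup Z_k(b_k/2)$, it is $J\circ u$. The definitions agree along the common circles, so $u'$ is continuous and of class $W^{1,2}$. By \eqref{eq:measure}, \eqref{eq:v} and the bound on $dJ$,
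\[
E''(u')\lesssim m(X)+\sum_kb_k\lesssim D .
\]

Outside $\bigcup Z_k(2b_k)$ we have $u'\circ h=J\circ P$. Deform $P$ to the identity along short geodesics, cutting off the deformation inside each $Z_k(1/2)\sm Z_k(4b_k)$. This makes $u'\circ h$ homotopic to a map that is the identity outside $\bigcup_{k\in I}Z_k$ and sends each $Z_k$ into $Z_k'$. Relative to the boundary, such a map of annuli is homotopic to an affine one. Hence $X'$, marked so that $u'$ is compatible, is one of the surfaces $X(z)$ of Section~\ref{sec:collar}, with $\im z_k\geq1/b_k$.

Theorem~\ref{thm:energy} now gives $d(X',Y)^2\lesssim D$, and Lemma~\ref{lemma:plumbing} gives $d(X,X')^2\lesssim\sum b_k\lesssim D$.
\end{proof}

\section{Horizontal maps}\label{sec:horizontal}

\begin{notation}
For a locally bi-Lipschitz embedding $h$ between hyperbolic surfaces, let $\lambda_h(x)$ be the least $\lambda\geq0$ such that $e^{-\lambda}|\xi|\leq|dh_x(\xi)|\leq e^\lambda|\xi|$ for all tangent vectors $\xi$ at $x$. It is defined almost everywhere. Since $K_h\leq e^{2\lambda_h}$, we have
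\begin{equation}\label{eq:lambda}
\Theta(K_h)\leq\sinh^2\lambda_h .
\end{equation}
\end{notation}

\begin{proposition}\label{prop:lower}
There are absolute constants $L_0,C_0>0$ with the following property. If $X,Y\in\Teich(S)$ and $d(X,Y)<L\leq L_0$, then there are a compatible diffeomorphism $h:X\to Y$ and a subsurface $F\supset\{\iota_X\geq C_0L^2\}$ such that
\begin{itemize}
\item[(a)] $\int_X\lambda_h^2\,dA\leq L^2$ and $\len(\pa F)+\Area(X\sm F)\leq C_0L^2$;
\item[(b)] $\lambda_h\leq\min\{1,\,C_0L\,\iota_X^{-1/2}\}$ on $F$;
\item[(c)] $\iota_X$ and $\iota_Y\circ h$ are at least $L^2/(8|\chi(S)|)$ on $F$.
\end{itemize}
\end{proposition}

\begin{proof}
Join $X$ to $Y$ by a smooth path of length less than $L$. Lift it to a horizontal path $(g_t)_{0\leq t\leq1}$ of hyperbolic metrics on $S$ (see \cite{tromba,rt}). This means that $\pa_tg_t=2\re\varphi_t$, where $\varphi_t$ is a holomorphic quadratic differential; the velocity of the path is then the harmonic Beltrami differential $\nu_t=\ol\varphi_t/g_t$. Let $h$ be the identity map from $X=(S,g_0)$ to $Y=(S,g_1)$.

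As $\pa_tg_t$ is trace-free, the area form $dA$ does not depend on $t$. Moreover $\big|\pa_t\log|\xi|_{g_t}\big|\leq|\nu_t|$ for every tangent vector $\xi\neq0$, so that
\[
\lambda_h(x)\leq\omega(x):=\int_0^1|\nu_t(x)|\,dt .
\]
For $U\subset S$ put $L(U)=\int_0^1\|\nu_t\|_{L^2(U)}\,dt$. Let $\rho$ and $Z_k$ refer to $g_0$. Minkowski's inequality gives
\begin{equation}\label{eq:minkowski}
\int_S\omega^2\,dA\leq L^2,\qquad\sum_kL(Z_k)^2\leq L^2 .
\end{equation}

Write $\iota_t$ for the function $\iota$ of $g_t$. We claim that there is an absolute $C_1\geq1$ with the following property: if $B_{g_t}(x,2)\subset U$ for all $t$, and $\iota_0(x)\geq C_1^2L(U)^2$, then
\begin{equation}\label{eq:claim}
\iota_t(x)\geq\iota_0(x)/4\quad\text{for all }t,\qquad\omega(x)\leq C_1L(U)\,\iota_0(x)^{-1/2}\leq1 .
\end{equation}
The function $t\mapsto\iota_t(x)$ is Lipschitz. Let $t\in(0,1)$ be a point of differentiability. If $\iota_t(x)=1$, the derivative vanishes. Otherwise, let $\gamma$ be a shortest noncontractible loop at $x$ for $g_t$. Its length is at least $\iota_{t'}(x)$ at every time $t'$, with equality at $t$, so the two derivatives agree at $t$. Along $\gamma$ we have $\iota_t\gtrsim\iota_t(x)$, by Lemma~\ref{lemma:collar}(a). Hence Lemma~\ref{lemma:pointwise} gives
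\[
|\pa_t\iota_t(x)|\leq\iota_t(x)\sup_\gamma|\nu_t|\lesssim\iota_t(x)^{1/2}\|\nu_t\|_{L^2(U)} .
\]
Integrating, $|\iota_t(x)^{1/2}-\iota_0(x)^{1/2}|\lesssim L(U)$. For large $C_1$ this proves the first part of \eqref{eq:claim}. The second part follows from the first and Lemma~\ref{lemma:pointwise}.

Let $\kappa=e^{-6}$, and choose $L_0$ with $3C_1^2L_0^2\leq\kappa$. On $\{\rho\geq\kappa\}$ the claim applies with $U=S$. In particular $g_t\geq e^{-2}g_0$ there, for all $t$. A path from $Z_k\cap\{\rho\leq\kappa\}$ to $\pa Z_k$ has $g_0$-length at least $6$ inside $\{\rho\geq\kappa\}$, so its $g_t$-length is at least $6/e>2$. Therefore the claim applies with $U=Z_k$ at every $x\in Z_k$ with $2C_1^2L(Z_k)^2\leq\rho(x)\leq\kappa$.

Now put
\[
a_k=2C_1^2L(Z_k)^2+\frac{L^2}{|\chi(S)|}\leq3C_1^2L^2 ,
\]
and let $F$ be the complement of the sets $Z_k\cap\{\rho<a_k\}$. At each point of $F$ we have \eqref{eq:claim} for some $U$, and $\iota_0\geq\rho/2\geq L^2/(2|\chi(S)|)$. This gives (b) and (c). Outside $F$ we have $\iota_0\leq\rho<3C_1^2L^2$. Finally, (a) follows from \eqref{eq:minkowski}, because
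\[
\len(\pa F)+\Area(X\sm F)\leq4\sum_ka_k\leq(8C_1^2+6)L^2 .\qedhere
\]
\end{proof}

\section{The augmented Teichm\"uller space}\label{sec:augmented}

A point of $\Tbar(S)$ is represented by a possibly nodal surface $X$ and a marking $f:S\to X$. The marking collapses some disjoint simple closed curves to the nodes and is an orientation-preserving homeomorphism elsewhere. The complement $X_{sm}$ of the nodes carries a complete hyperbolic metric of area $2\pi|\chi(S)|$, and we define $\iota_X$ on $X_{sm}$ as before. The space $\Tbar(S)$ is the completion of $(\Teich(S),d)$, and $d$ induces its usual topology \cite{masur,wolpert03}.

\begin{definition}
Let $X,Y\in\Tbar(S)$ have markings $f,f'$, and let $F\subset X_{sm}$ be a subsurface. An embedding $h$ of a neighbourhood of $F$ in $Y_{sm}$ is \emph{compatible on $F$} if $h\circ f=f'\circ\phi$ near $f^{-1}(F)$, for some homeomorphism $\phi$ of $S$ isotopic to the identity. If $h$ is also quasiconformal near $F$, the pair $(F,h)$ is \emph{admissible}. We let $\delta(X,Y)$ be the infimum of \eqref{eq:def} over all admissible pairs.
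\end{definition}

By isotopy extension, this does not depend on the representatives of the markings. For $X,Y\in\Teich(S)$ it agrees with the notion of Section~\ref{sec:modifications}.

We will pass to nodal surfaces by approximation. Part (a) of the next lemma is the implication (1)$\Rightarrow$(3) of \cite[Theorem 6.1]{mondello}, which is the only part of that theorem we use.

\begin{lemma}\label{lemma:approx}
Let $X_n\to X$ in $\Tbar(S)$.
\begin{itemize}
\item[(a)] For large $n$ there are locally bi-Lipschitz embeddings $p_n:X_{sm}\to(X_n)_{sm}$, compatible on every subsurface, such that $\lambda_{p_n}\to0$ uniformly on compact sets.
\item[(b)] Suppose that $X_n\in\Teich(S)$. On each compact subset of $X_{sm}$ we have $\iota_{X_n}\circ p_n\geq\iota_X/2$ for large $n$. Moreover, for each $\eta\in(0,1)$ there is a compact $Q\subset X_{sm}$ such that $\{\iota_{X_n}\geq\eta\}\subset p_n(Q)$ for large $n$.
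\end{itemize}
\end{lemma}

\begin{proof}[Proof of (b)]
Let $x$ range over a compact set and let $n$ be large. A noncontractible loop of length less than $1$ at $p_n(x)$ stays in $p_n(B(x,1))$. It pulls back to a noncontractible loop at $x$ which is at most twice as long. This proves the first assertion.

For the second, let $Q$ be obtained by cutting off the cusps of $X_{sm}$ along horocycles of length $\eta/4$. Each component of $X_n\sm p_n(Q)$ is an essential annulus, whose boundary curves have length less than $\eta/2$ for large $n$. By Lemma~\ref{lemma:collar}(a), these curves lie in $\{\rho<\eta\}$. As they are isotopic, they lie in the same component of this set, and so does the annulus between them. On it, $\iota_{X_n}\leq\rho<\eta$.
\end{proof}

\section{A quantitative convergence criterion}\label{sec:criterion}

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that the following holds for every closed oriented surface $S$ of genus at least $2$ and all $X,Y\in\Tbar(S)$. Write $d=d(X,Y)$.
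\begin{itemize}
\item[(a)] If $(F,h)$ is admissible and $\Def(F,h)\leq c$, then $d^2\leq C\Def(F,h)$.
\item[(b)] If $0<d\leq c$, there is an admissible pair $(F,h)$, with $h$ locally bi-Lipschitz, such that
\[
\int_F\lambda_h^2\,dA+\len(\pa F)+\Area(X\sm F)\leq Cd^2 .
\]
Moreover, $F\supset\{\iota_X\geq Cd^2\}$, and $\lambda_h\leq\min\{2,\,Cd\,\iota_X^{-1/2}\}$ on $F$.
\item[(c)] $C^{-1}\min\{d^2,1\}\leq\min\{\delta(X,Y),1\}\leq C\min\{d^2,1\}$.
\end{itemize}
\end{theorem}

\begin{proof}
Choose $X_n\to X$ and $Y_n\to Y$ with $X_n,Y_n\in\Teich(S)$. Let $p_n:X_{sm}\to X_n$ and $q_n:Y_{sm}\to Y_n$ be given by Lemma~\ref{lemma:approx}. Take $c=\min\{\e_1,L_0,1\}/2$.

For (a), the pair $(p_n(F),\,q_n\circ h\circ p_n^{-1})$ is admissible for $X_n,Y_n$. Near the compact sets $F$ and $h(F)$, the maps $p_n$ and $q_n$ distort lengths, areas and dilatations by factors tending to $1$. Also $\Area(X_n)=\Area(X)$. So the defect of this pair tends to $\Def(F,h)$. Apply Proposition~\ref{prop:upper} and let $n\to\infty$.

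For (b), let $L=2d$. For large $n$ we have $d(X_n,Y_n)<L$, and Proposition~\ref{prop:lower} provides pairs $(F_n,h_n)$. By part (c) of that proposition and Lemma~\ref{lemma:approx}(b), there are compact sets $Q\subset X_{sm}$ and $Q'\subset Y_{sm}$, independent of $n$, such that $F_n\subset p_n(Q)$ and $h_n(F_n)\subset q_n(Q')$. Thus
\[
F=p_n^{-1}(F_n),\qquad h=q_n^{-1}\circ h_n\circ p_n
\]
is an admissible pair for $X,Y$. As $n\to\infty$, we have $\lambda_h\leq\lambda_{h_n}\circ p_n+o(1)$ uniformly on $F$, and
\[
\len(\pa F)=(1+o(1))\len(\pa F_n),\qquad\Area(X\sm F)=\Area(X_n\sm F_n)+o(1).
\]
Furthermore, for large $n$ we have $\iota_{X_n}\circ p_n\geq\iota_X/2$ on $Q$ and on the compact set $\{\iota_X\geq2C_0L^2\}$. In particular, the latter set lies in $F$. Since $d>0$ is fixed, the estimates of (b) follow from those of Proposition~\ref{prop:lower} once $n$ is large.

For (c), part (a) gives $d^2\lesssim\delta(X,Y)$ when $\delta(X,Y)<c$. Part (b) and \eqref{eq:lambda} give $\delta(X,Y)\lesssim d^2$ when $0<d\leq c$. Also $\delta(X,X)=0$, as one sees by cutting off the cusps along short horocycles. The first inequality of (c) is trivial when $\delta(X,Y)\geq c$, and the second when $d>c$, after enlarging $C$.
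\end{proof}

For instance, suppose that $X$ has $k$ nodes, and that $h$ is compatible and $K$-quasiconformal outside the cusps bounded by horocycles of length $a$. Then
\[
d(X,Y)^2\lesssim|\chi(S)|\,(K-1)^2+ka ,
\]
provided that the right-hand side is below an absolute constant. Letting $K\to1$ and then $a\to0$, one recovers the sufficiency of Mondello's quasiconformal condition.

The theorem also applies when there is no limit surface: $d(X_n,Y_n)\to0$ if and only if $\delta(X_n,Y_n)\to0$, even when the genus varies with $n$. When there is a limit, we can say exactly how much integrability is needed.

\begin{corollary}\label{cor:mean}
Let $\psi:[1,\infty)\to[0,\infty)$ be continuous and vanish exactly at $1$. For $X_n,X\in\Tbar(S)$, consider the following conditions:
\begin{enumerate}
\item $X_n\to X$ in $\Tbar(S)$;
\item $\delta(X,X_n)\to0$;
\item $\delta(X_n,X)\to0$;
\item for every subsurface $F\subset X_{sm}$ there are, for large $n$, admissible pairs $(F,h_n)$ for $X,X_n$ such that $\int_F\psi(K_{h_n})\,dA\to0$.
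\end{enumerate}
Conditions {\rm(1)}, {\rm(2)} and {\rm(3)} are equivalent, and they imply {\rm(4)}. Condition {\rm(4)} implies {\rm(1)}, for all $X_n$ and $X$, if and only if
\[
\liminf_{K\to\infty}\psi(K)/K>0 .
\]
In particular, $\psi(K)=(K-1)^p$ detects convergence exactly when $p\geq1$.
\end{corollary}

\begin{proof}
The equivalence of (1), (2) and (3) follows from Theorem~\ref{thm:main}(c), and (1)$\Rightarrow$(4) from Lemma~\ref{lemma:approx}(a).

Suppose that the lower limit is positive. For each $\eta>0$ there is then a $C_\eta$ such that $\Theta\leq\eta+C_\eta\psi$ on $[1,\infty)$. So (4) implies $\int_F\Theta(K_{h_n})\,dA\to0$, and
\[
\limsup_n\delta(X,X_n)\leq\len(\pa F)+\Area(X\sm F).
\]
Cutting off the cusps along short horocycles makes the right-hand side arbitrarily small. This proves (2).

Suppose instead that $\psi(K_n)/K_n\to0$ for some $K_n\to\infty$. Take $X\in\Teich(S)$ with a geodesic $\gamma_1$ of length $\ell_1<1$. Let $Y$ be obtained by inserting along $\gamma_1$ a straight cylinder of height $H>\pi/\ell_1$. By the Schwarz lemma, the length of $\gamma_1$ in $Y$ is at most $\pi/H<\ell_1$, so $Y\neq X$. For large $n$, let $h_n:X\to Y$ stretch a straight subcylinder of $Z_1$ of height $H/(K_n-1)$ vertically by the factor $K_n$, and be conformal elsewhere. As $\rho\leq1$,
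\[
\int_X\psi(K_{h_n})\,dA\leq\frac{H\,\psi(K_n)}{K_n-1}\longrightarrow0 .
\]
So the constant sequence $X_n=Y$ satisfies (4) but not (1).
\end{proof}

\begin{remark}
Neither of the last two terms of \eqref{eq:def} can be dropped. Without the area one could take $F=\emptyset$. Without the length one could remove an arbitrarily narrow band about a simple closed geodesic and twist along it for free. The truncation in Theorem~\ref{thm:main}(c) is needed too, because $\delta\leq2\pi|\chi(S)|$ while $d$ is unbounded.

Large distances can still be recovered. Since $\Tbar(S)$ is a length space, the theorem shows that $d(X,Y)$ is comparable, with absolute constants, to the infimum of $\sum_j\delta(X_{j-1},X_j)^{1/2}$ over all chains $X=X_0,\dots,X_n=Y$ with $\delta(X_{j-1},X_j)<c$ for every $j$.
\end{remark}

\begin{remark}
In \cite{mondello} the surface $S$ may have boundary, whose components become geodesics or cusps. In that case $\Tbar(S)$ is by definition a subspace of the augmented Teichm\"uller space of the double of $S$, and Theorem~\ref{thm:main} applies to the doubled surfaces. A quasiconformal map that respects the boundary doubles to a quasiconformal map. So convergence of the dilatation in the mean, as in Corollary~\ref{cor:mean}, implies convergence for bordered and punctured surfaces as well.
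\end{remark}

\end{document}
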